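\documentclass{amsart}
\usepackage{amssymb,amsmath}
\def\R{{\mathbb R}}
\def\eps{\varepsilon}
\def\cA{{\mathcal A}}
\def\cB{{\mathcal B}}
\def\cL{{\mathcal L}}
\def\sP{{\mathsf P}}
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{ass}{Assumption}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\title[Spiking rate estimation: a short proof]{Kernel estimation of the spiking rate of interacting neurons: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider $N$ neurons whose potentials drift towards an equilibrium value, are reset to $0$ when they spike, and increase when another neuron spikes. Hodara, Krell and L\"ocherbach showed that, from an observation of length $t$, a kernel estimator recovers a $\beta$-H\"older spiking rate at speed $t^{-\beta/(2\beta+1)}$ and obeys a central limit theorem. We give a short, self-contained proof. Ergodicity holds because all solutions driven by the same noise merge in finite time. The invariant density of one neuron is studied through one identity, obtained by applying the generator to a product. For $\beta<2$ the original statement needs amendments near the maximal potential, which we make explicit.
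\end{abstract}

\maketitle

\section{Introduction}

This note concerns the estimation of the jump rate of a piecewise deterministic Markov process (PDMP, see \cite{Davis}) which describes a network of $N$ neurons. Each neuron has a potential in $[0,K]$ and spikes at rate $f(y)$ when this potential is $y$. A spike sends the neuron to $0$ and raises the other potentials by $1/N$, or by less near the ceiling $K$. Between spikes, all potentials relax towards a value $m$. The network is observed during $[0,t]$, and $f(a)$ is estimated by dividing the number of spikes emitted near the level $a$ by the time spent there.

The main theorem of Hodara, Krell and L\"ocherbach \cite[Theorem 3]{HKL} gives the quadratic risk and the limit law of this estimator. Their proof, the only one we know of, has two substantial inputs. The first is uniform ergodicity. Following Duarte and Ost \cite{DO}, it is obtained from a Jacobian estimate in $N$ jump times, a local Doeblin condition and Nummelin splitting. The second is the smoothness of the invariant density of one neuron. This is imported from L\"ocherbach \cite{L}, who integrates by parts repeatedly with respect to the jump times. Related estimation problems are treated in \cite{AMG,KS} for other PDMPs and in \cite{DLLL} for mean field networks.

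We replace these inputs by two elementary arguments.
\begin{itemize}
\item Drive all solutions by the same Poisson measures. With positive probability, the noise makes neurons $1,\dots,N$ spike in turn, whatever the initial state. After that, all solutions are equal. No density in $\R^N$ has to be created.
\item Apply the generator to $g(x)\Phi(x^1)$. This gives a formula for the density of the first neuron under the invariant law weighted by $g$. The formula shows that the density exists and is bounded. Its derivative involves two densities of the same kind, so smoothness follows by induction.
\end{itemize}
The density is positive because a closed set that contains $0$ and is stable under the motion of one neuron must contain every reachable level. A single variance bound and the martingale central limit theorem then complete the proof.

Both arguments have precedents. Making the neurons spike in order is the idea of \cite{DO}. Couplings through common Poisson measures are used for neurons in \cite{LM}, and merging at a common reset appears in \cite{CLS}. For $g=1$, our formula is the balance of level crossings from queueing theory \cite{BP}, proved for one-dimensional PDMPs by Borovkov and Last \cite{BL} with the same test functions. Hahn \cite{Hahn} derives regularity of one-dimensional PDMPs from the forward equation. A single neuron is not Markovian, and the weight $g$ is what makes the induction close here. The need for one more step of size $1/N$ for each derivative is already visible in \cite{L}. The decomposition of the estimation error in Section \ref{sec:main} is that of \cite{HKL}.

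Section \ref{sec:model} presents the model and the results. Theorems \ref{th:erg}, \ref{th:dens} and \ref{th:main} are proved in Sections \ref{sec:erg}, \ref{sec:dens} and \ref{sec:main}. Section \ref{sec:ceiling} explains why conditions near $K$ are needed when $\beta<2$. The minimax lower bound of \cite{HKL} is a separate theorem, which we do not discuss.

\section{The model}\label{sec:model}

\subsection{The dynamics}
Fix $N\ge2$, $\lambda>0$, $K>2/N$ and $m\in(0,K)$. The drift and the flow of one neuron are
$$b(z)=\lambda(m-z),\qquad \gamma_s(z)=m+e^{-\lambda s}(z-m).$$
A spike of another neuron moves it from $z$ to $\psi(z)=z+a_K(z)$.

\begin{ass}\label{ass}
The function $a_K:[0,K]\to[0,1/N]$ is smooth and non-increasing, and equals $1/N$ on $[0,K-2/N]$. Moreover $\psi(z)<K$ for $z<K$.
\end{ass}

Fix $\beta>0$, put $k=\lfloor\beta\rfloor$, and fix $F,L>0$ and a non-decreasing function $f_{min}\geq 0$ which is positive on $(0,K]$. The class $H$, supposed non-empty, consists of the $f\in C^k([0,K])$ such that
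$$f\ge f_{min},\qquad \max_{0\le l\le k}\|f^{(l)}\|_\infty\le F,\qquad |f^{(k)}(y)-f^{(k)}(z)|\le L|y-z|^{\beta-k}.$$
In \cite{HKL}, $f$ is also $C^1$, non-decreasing and zero at $0$. We do not need this.

Let $\Pi^1,\dots,\Pi^N$ be independent Poisson measures on $\R_+\times[0,F]$ with Lebesgue intensity. The process $X_t=(X^1_t,\dots,X^N_t)\in[0,K]^N$ is built from them as follows. Between the times of their atoms, each coordinate follows $\gamma$. At an atom $(s,\zeta)$ of $\Pi^i$, nothing happens if $\zeta>f(X^i_{s-})$. Otherwise neuron $i$ \emph{spikes}, and the state $x=X_{s-}$ is replaced by $\Delta_ix$, where
$$(\Delta_ix)^i=0,\qquad (\Delta_ix)^j=\psi(x^j)\quad(j\ne i).$$
This is the solution of equation (1) of \cite{HKL}. We write $P^f_x$ for its law when started at $x$, and $\sP_t$ for its semigroup. On $C^1([0,K]^N)$ its generator is
$$\cL u(x)=\sum_{i=1}^N b(x^i)\,\partial_iu(x)+\sum_{i=1}^Nf(x^i)\,[u(\Delta_ix)-u(x)].$$

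Let $\mu(ds,dy)$ put a unit mass at $(s,X^i_{s-})$ whenever a neuron $i$ spikes at time $s$. Its compensator is $f(y)\eta(ds,dy)$, where $\eta(ds,dy)=\sum_i\delta_{X^i_s}(dy)\,ds$. Let $Q$ be a continuous kernel, vanishing outside $[-R,R]$, with
\begin{equation}\label{eq:Q}
\int Q(y)\,dy=1,\qquad \int y^jQ(y)\,dy=0\quad(1\le j\le k).
\end{equation}
With $Q_h(y)=h^{-1}Q(y/h)$ and $0/0=0$, the estimator is
$$\hat f_{t,h}(a)=\frac{\int_0^t\int Q_h(y-a)\,\mu(ds,dy)}{\int_0^t\int Q_h(y-a)\,\eta(ds,dy)}.$$

\subsection{Probabilistic results}

\begin{theo}\label{th:erg}
There is a random time $\tau$ with exponential tails, depending on $\Pi^1,\dots,\Pi^N$ but not on $f\in H$, such that the solutions started from all points of $[0,K]^N$ coincide on $[\tau,\infty)$. The process has a unique invariant probability $\pi$. All its one-dimensional marginals are equal to one law $\pi_1$, and
\begin{equation}\label{eq:tv}
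\|\sP_t(x,\cdot)-\pi\|_{TV}\le P(\tau>t)\qquad\text{for all }x,\ t\text{ and }f\in H.
\end{equation}
\end{theo}

As in \cite{HKL}, we fix $d>(k+2)/N$ and estimate $f$ on the open set
$$S=\{a:\ k/N<a<K-k/N,\ |a-m|>d\}.$$
When $\beta<2$, this set may meet the layer $(K-2/N,K]$ in which $\psi$ is not a translation. Two notions are needed for that case only. The first is the highest reachable level,
$$K^*=\min\{z\in[m,K]:\ \psi([0,z])\subset[0,z]\}.$$
Since $a_K(K^*)=0$, we have $K^*>K-2/N$, and $K^*=K$ if $a_K>0$ on $[0,K)$. Since $\psi(K-2/N)=K-1/N$ and $\psi'(K-2/N)=1$, it follows that $K^*>K-1/N$.

For the second, let $\omega_a(v)$ be the Lebesgue measure of $\{z:|\psi(z)-a|\le v\}$. We call $a$ \emph{regular} if, as $v\downarrow0$,
$$\omega_a(v)\to0\qquad\text{and, in case }1<\beta<2,\qquad\omega_a(v)=O(v^{\beta-1}).$$
If $\psi'$ does not vanish on $\psi^{-1}(\{a\})$, then $\omega_a(v)=O(v)$ and $a$ is regular. In particular, every $a\le K-2/N$ is regular.

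\begin{theo}\label{th:dens}
For $f\in H$, the law $\pi_1$ has a right-continuous density $p=p_f$ on $[0,K]\setminus\{m\}$, with the following properties.
\begin{itemize}
\item[(a)] $p(y)\le NF/|b(y)|$.
\item[(b)] Let $a\in S$ be regular. As $v\to0$, uniformly in $f\in H$,
$$p(a+v)\to p(a)\qquad\text{and}\qquad p(a+v)=T_f(v)+O(|v|^{\beta-1}),$$
where $T_f$ is a polynomial of degree at most $k$ whose coefficients are bounded uniformly in $f$.
\item[(c)] For every $K'\in(0,K^*)$, we have $\inf\{p_f(a):f\in H,\ a\in S,\ a\le K'\}>0$.
\end{itemize}
\end{theo}

\subsection{Statistical results}
The risk is measured conditionally on the event
$$A_{t,r}=\Big\{\frac1{Nt}\int_0^t\int Q_{h_t}(y-a)\,\eta(ds,dy)\ge r\Big\}.$$

\begin{theo}\label{th:main}
Grant Assumption \ref{ass} and \eqref{eq:Q}. Put $K'=K-1/N$ if $\beta\ge1$, and take any $K'\in(0,K^*)$ if $\beta<1$. There is $r^*>0$ such that the following holds for every regular $a\in S$ with $a\le K'$, every $r\in(0,r^*]$ and every $x\in[0,K]^N$.

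(i) If $h_t=t^{-1/(2\beta+1)}$, then $\inf_{f\in H}P^f_x(A_{t,r})\to1$ and
$$\limsup_{t\to\infty}\ \sup_{f\in H}\ t^{\frac{2\beta}{2\beta+1}}\,E^f_x\Big[|\hat f_{t,h_t}(a)-f(a)|^2\,\Big|\,A_{t,r}\Big]<\infty .$$

(ii) If $h_t=o(t^{-1/(2\beta+1)})$ and $th_t\to\infty$, then for every $f\in H$, in law under $P^f_x$,
$$\sqrt{th_t}\,\big(\hat f_{t,h_t}(a)-f(a)\big)\longrightarrow{\mathcal N}\Big(0,\ \frac{f(a)}{Np(a)}\int Q^2(y)\,dy\Big).$$
\end{theo}

\begin{rem}\label{rem}
This is Theorem 3 of \cite{HKL}, with three conditions that are not displayed there.
\begin{enumerate}
\item The condition $th_t\to\infty$ is used in the proof given in \cite{HKL}.
\item The condition $a\le K'$ holds on all of $S$ if $\beta\ge1$. If $\beta<1$, every level below $K^*$ is covered, but $r^*$ depends on $K'$.
\item Every $a\in S$ is regular if $\beta\ge2$. The same is true for all $\beta$ if $\psi'$ does not vanish, which is a hypothesis of the result of \cite{L} used in \cite{HKL}.
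\end{enumerate}
Section \ref{sec:ceiling} shows that the last two conditions cannot simply be deleted.
\end{rem}

Below, $C$ and the constants in $O(\cdot)$ may depend on the fixed parameters, on $Q$ and on $a$. They never depend on $f\in H$, $x$, $t$ or $h$.

\section{Merging of the solutions -- Proof of Theorem \ref{th:erg}}\label{sec:erg}

Say that a spike of neuron $i$ is \emph{forced} on $(s,s+2\eps]$ if the $N$ Poisson measures have just one atom in this time interval, and this atom belongs to $\Pi^i$ and lies in
$$(s+\eps,s+2\eps]\times[0,f_{min}(\gamma_\eps(0))].$$
This event does not involve $f$ or the initial state. Its probability is
$$c_\eps=\eps\,f_{min}(\gamma_\eps(0))\,e^{-2NF\eps}>0.$$
When the atom arrives, neuron $i$ has followed the flow for a time at least $\eps$, so its potential is at least $\gamma_\eps(0)$. Hence it does spike, whatever $X_s$ and $f\in H$ are.

For $n\ge0$, let $G_n$ be the event that a spike of neuron $i$ is forced on $(nN+i-1,nN+i]$ for each $i=1,\dots,N$. These events are independent, with probability $\theta=c_{1/2}^N$. On $G_n$, each coordinate of $X_{(n+1)N}$ is obtained by starting from $0$ at the time of its own atom, following the flow, and applying $\psi$ at the later atoms. So $X_{(n+1)N}$ does not depend on $X_0$. We may therefore take $\tau=(n+1)N$, where $n$ is the first index for which $G_n$ occurs. Then $P(\tau>t)=(1-\theta)^{\lfloor t/N\rfloor}$.

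Coupling two initial laws optimally and using the same Poisson measures gives
$$\|\nu\sP_N-\nu'\sP_N\|_{TV}\le(1-\theta)\|\nu-\nu'\|_{TV}.$$
By the contraction principle, $\sP_N$ has a unique invariant probability $\pi$. The measures $\pi\sP_t$, and the images of $\pi$ under permutations of the coordinates, are also invariant for $\sP_N$, so they equal $\pi$. Comparing the solution started at $x$ with one started from $\pi$ gives \eqref{eq:tv}. \qed

\section{The invariant density of one neuron -- Proof of Theorem \ref{th:dens}}\label{sec:dens}

\subsection{A balance identity}
Write $\pi(g;E)=\int_Eg\,d\pi$. For $g\in C^1([0,K]^N)$, put
$$\cA g(x)=\sum_{i=1}^N\big[f(x^i)g(x)-b(x^i)\partial_ig(x)\big],\qquad \cB g(x)=\sum_{i=2}^Nf(x^i)\,g(\Delta_ix).$$

\begin{lem}
On $[0,K]\setminus\{m\}$, the signed measure $\pi(g;x^1\in dy)$ has a density $p_g$, given by
\begin{equation}\label{eq:bal}
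b(y)\,p_g(y)=\pi(\cA g;\ x^1>y)-\pi(\cB g;\ \psi(x^1)>y).
\end{equation}
\end{lem}

\begin{proof}
Let $\varphi\in C([0,K])$, $\Phi(z)=\int_0^z\varphi$ and $u(x)=g(x)\Phi(x^1)$. Since $\Phi(0)=0$, we have $u(\Delta_1x)=0$, and so
$$\cL u(x)=b(x^1)\varphi(x^1)g(x)-\Phi(x^1)\cA g(x)+\Phi(\psi(x^1))\cB g(x).$$
Dynkin's formula and invariance give $\pi(\cL u)=0$. By Fubini's theorem, this reads
$$\int b(x^1)\varphi(x^1)g(x)\,\pi(dx)=\int_0^K\varphi(y)\big[\pi(\cA g;x^1>y)-\pi(\cB g;\psi(x^1)>y)\big]dy .$$
As $\varphi$ is arbitrary and $b$ vanishes only at $m$, the lemma follows.
\end{proof}

Let $p$ be the function given by \eqref{eq:bal} for $g=1$. It is right-continuous. Both $\cA1$ and $\cB1$ take values in $[0,NF]$, which proves (a). It follows that for any bounded measurable $g$, the measure $\pi(g;x^1\in dy)$ has a density $p_g$ away from $m$, with $|p_g|\le\|g\|_\infty\,p$.

\subsection{Regularity: proof of (b)}
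Let $|v|\le1/N$ with $a+v\in S$. By \eqref{eq:bal},
$$|(bp)(a+v)-(bp)(a)|\le NF\,\pi_1\{z:|z-a|\le|v|\}+NF\,\pi_1\{z:|\psi(z)-a|\le|v|\}.$$
Both sets are at distance at least $d-2/N>0$ from $m$. So (a) gives
$$|p(a+v)-p(a)|\le C\big(|v|+\omega_a(|v|)\big).$$
This proves the continuity statement. If $\beta<2$, it also proves the expansion, with $T_f=p(a)$.

Now let $\beta\ge2$, and put
$$U_n=\{y:\ n/N<y<K-2/N,\ |y-m|>(n+1)/N\}.$$
We claim that, for $0\le n\le k$ and $g\in C^n([0,K]^N)$,
\begin{equation}\label{eq:ind}
\|p_g\|_{W^{n,\infty}(U_n)}\le C\|g\|_{C^n},
\end{equation}
where the left side is the largest $L^\infty$ norm of the weak derivatives of order $0,\dots,n$. For $n=0$ this follows from (a). Let $n\ge1$ and $y\in U_n$. Both $y$ and $y-1/N$ belong to $U_{n-1}$. Since $y<K-2/N$, the condition $\psi(x^1)>y$ is equivalent to $x^1>y-1/N$. Differentiating \eqref{eq:bal} in the weak sense therefore gives
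$$(bp_g)'(y)=p_{\cB g}(y-1/N)-p_{\cA g}(y)\qquad\text{on }U_n.$$
The $C^{n-1}$ norms of $\cA g$ and $\cB g$ are at most $C\|g\|_{C^n}$, and $1/b$ has bounded derivatives on $U_n$. Hence \eqref{eq:ind} for $n-1$ implies \eqref{eq:ind} for $n$.

As $k\ge2$, we have $S\subset U_k$. Take $g=1$ and $n=k$. Taylor's formula gives $p(a+v)=T_f(v)+O(|v|^k)$, with $T_f$ as required, and $k>\beta-1$. \qed

\subsection{Positivity: proof of (c)}
Start the process from $\pi$. With probability $e^{-NFs}$ there is no atom before time $s$. Thus, for Borel sets $U\subset[0,K]$,
\begin{equation}\label{eq:flow}
\pi_1(\gamma_s(U))\ge e^{-NFs}\pi_1(U).
\end{equation}
Taking $U=[z,z+\delta]$ and letting $\delta\downarrow0$ yields $p(\gamma_s(z))\ge e^{-NFs}p(z)$ for $z\in[0,K)\setminus\{m\}$. If $\gamma_s(z)=a\in S$, then $e^{-\lambda s}>d/K$, and so
$$p(a)\ge c\,p(z),\qquad c=(d/K)^{NF/\lambda}.$$
For $a<m$ we use $z=0$. Since $\pi_1(\{0\})=0$ and $\psi>0$, identity \eqref{eq:bal} gives
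$$\lambda m\,p(0)=\pi_1(f)\ge f_{min}(K')\,\pi_1((K',K]).$$
For $m<a\le K'$ we integrate over $z\in(K',K)$ and get $Kp(a)\ge c\,\pi_1((K',K])$. In both cases, it remains to bound $\pi_1((K',K])$ from below, uniformly in $f$.

Let $Z$ be the set of $z\in[0,K]$ such that $\inf_{f\in H}\pi_1(U)>0$ for every neighbourhood $U$ of $z$ in $[0,K]$. It is closed, and \eqref{eq:flow} shows that it is stable under the flow. Forced spikes on $(0,2\eps]$ give two more properties.
\begin{itemize}
\item If a spike of neuron $1$ is forced, then $X^1_{2\eps}\le\gamma_\eps(0)$. Hence $\pi_1([0,\gamma_\eps(0)])\ge c_\eps$ for all $\eps>0$, and $0\in Z$.
\item If a spike of neuron $2$ is forced, then $X^1_{2\eps}=\gamma_{2\eps-s}\circ\psi\circ\gamma_s(X^1_0)$ for some $s\le2\eps$. By continuity, every neighbourhood $U$ of $\psi(z)$ satisfies $\pi_1(U)\ge c_\eps\pi_1(U')$ for some $\eps>0$ and some neighbourhood $U'$ of $z$, both independent of $f$. Hence $\psi(Z)\subset Z$.
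\end{itemize}
The flow from $0$ sweeps $[0,m)$, and the flow from $z^*=\max Z$ sweeps $(m,z^*]$. So $Z=[0,z^*]$ with $z^*\ge m$. This interval is stable under $\psi$, and therefore
\begin{equation}\label{eq:Z}
[0,K^*]\subset Z.
\end{equation}
Since $(K',K]$ is a neighbourhood of $K^*$, the proof is complete. \qed

\section{Proof of Theorem \ref{th:main}}\label{sec:main}

\subsection{Convergence of the estimator}
Let $2r^*$ be the infimum in Theorem \ref{th:dens}(c), and fix $a$ as in Theorem \ref{th:main}. Throughout, $th\ge1$ and $h$ is small enough that $I_h=[a-Rh,a+Rh]\subset S$. We write $\|\cdot\|_2$ for the norm of $L^2(P^f_x)$, and
$$\bar\eta_t(u)=\frac1{Nt}\sum_{i=1}^N\int_0^tu(X^i_s)\,ds,\qquad q(y)=Q_h(y-a).$$

\begin{prop}\label{prop:var}
If $u$ is bounded, measurable and vanishes outside $I_h$, then
$$\|\bar\eta_t(u)-\pi_1(u)\|_2\le C\|u\|_\infty\sqrt{h/t}.$$
\end{prop}

\begin{proof}
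Let $Y$ be a stationary solution driven by the same Poisson measures as $X$. Replacing $X$ by $Y$ changes $\bar\eta_t(u)$ by at most $2\|u\|_\infty\tau/t$, and $1/t\le\sqrt{h/t}$. By the Markov property and \eqref{eq:tv},
$$\big|\mathrm{Cov}\big(u(Y^i_0),u(Y^i_s)\big)\big|\le2\|u\|_\infty\,\pi_1(|u|)\,P(\tau>s).$$
So $t^{-1}\int_0^tu(Y^i_s)\,ds$, which has mean $\pi_1(u)$, has variance at most $4E[\tau]\|u\|_\infty\pi_1(|u|)/t$. Finally, $\pi_1(|u|)\le Ch\|u\|_\infty$ by Theorem \ref{th:dens}(a).
\end{proof}

\begin{prop}\label{prop:bias}
We have $|\pi_1(q\,(f-f(a)))|\le Ch^\beta$.
\end{prop}

\begin{proof}
Taylor's formula gives $f(a+v)-f(a)=vT(v)+O(|v|^\beta)$, where $T$ is a polynomial with bounded coefficients ($T=0$ if $k=0$). By Theorem \ref{th:dens}(a) and (b),
$$(f(a+v)-f(a))\,p(a+v)=vT(v)T_f(v)+O(|v|^\beta).$$
Integrate against $Q_h(v)\,dv$. The polynomial has no constant term, its terms of degree $1,\dots,k$ disappear by \eqref{eq:Q}, and its other terms are $O(|v|^\beta)$.
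\end{proof}

Put $D=\bar\eta_t(q)$ and $W=\bar\eta_t(q\,(f-f(a)))$, and introduce the martingale
$$M_s=\frac1N\int_0^s\int q(y)\,\big[\mu(ds',dy)-f(y)\eta(ds',dy)\big].$$
Two neurons never spike together, so $\langle M\rangle_s=(s/N)\,\bar\eta_s(q^2f)$. On $\{D\ne0\}$,
\begin{equation}\label{eq:dec}
D\,\big(\hat f_{t,h}(a)-f(a)\big)=M_t/t+W.
\end{equation}
Apply Proposition \ref{prop:var} to $q$ and $hq^2f$, which are bounded by $C/h$. Using the continuity of $p$ and $f$ at $a$, we find that, as $h\to0$ and $th\to\infty$,
\begin{equation}\label{eq:lln}
D\to p(a),\qquad\bar\eta_t(hq^2f)\to f(a)p(a)\int Q^2\qquad\text{in }L^2,\text{ uniformly in }f\in H.
\end{equation}
The function $q\,(f-f(a))$ is bounded by $Ch^{(\beta\wedge1)-1}$, so the two propositions give
\begin{equation}\label{eq:W}
\|W\|_2\le Ch^\beta+C\,\frac{h^{\beta\wedge1}}{\sqrt{th}}.
\end{equation}

\subsection{Proof of Theorem \ref{th:main}, (i)}
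Let $h=t^{-1/(2\beta+1)}$, so that $1/(th)=h^{2\beta}$. Since $p(a)\ge2r$, Chebyshev's inequality and \eqref{eq:lln} show that $P^f_x(A_{t,r})=P^f_x(D\ge r)\to1$ uniformly in $f$. Also by \eqref{eq:lln}, for large $t$,
$$E^f_x[(M_t/t)^2]=\frac{E^f_x[\bar\eta_t(hq^2f)]}{Nth}\le\frac C{th}.$$
Hence \eqref{eq:dec} and \eqref{eq:W} yield
$$E^f_x\big[|\hat f_{t,h}(a)-f(a)|^2\,1_{A_{t,r}}\big]\le r^{-2}\|M_t/t+W\|_2^2\le Cr^{-2}\,t^{-2\beta/(2\beta+1)}.$$
Dividing by $P^f_x(A_{t,r})$ proves (i). \qed

\subsection{Proof of Theorem \ref{th:main}, (ii)}
We use the martingale central limit theorem \cite[VIII.3.22--3.24]{JS} in the following form. Let $M^n$ be locally square integrable martingales, starting at $0$, whose jumps are bounded by constants tending to $0$. If $\langle M^n\rangle_s\to\sigma^2s$ in probability for every $s>0$, then $M^n_1\to{\mathcal N}(0,\sigma^2)$ in law.

Let $h=h_t$. The martingale $s\mapsto\sqrt{h/t}\,M_{ts}$ has jumps at most $\|Q\|_\infty/(N\sqrt{th})$. Its bracket at time $s$ is $(s/N)\,\bar\eta_{ts}(hq^2f)$. By \eqref{eq:lln} with $ts$ in place of $t$, this tends to $\sigma^2s$, where $\sigma^2=N^{-1}f(a)p(a)\int Q^2$. Thus $\sqrt{th}\,M_t/t\to{\mathcal N}(0,\sigma^2)$. Since $th^{2\beta+1}\to0$, \eqref{eq:W} gives $\sqrt{th}\,W\to0$ in $L^2$. Finally $D\to p(a)>0$, and (ii) follows from \eqref{eq:dec} and Slutsky's lemma. \qed

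\section{The conditions near the maximal potential}\label{sec:ceiling}

This section justifies Remark \ref{rem} and is not used in the proofs. Suppose that $m+d<K-2/N$.

\subsection{High levels}
Let $\beta<1$, so that $S$ contains points arbitrarily close to $K$. Assumption \ref{ass} allows $a_K$ to vanish near $K$, and then $K^*<K$. A process started in $[0,K^*]^N$ stays there. For $a>K^*$ and small $h$, the estimator is then $0$ and $A_{t,r}$ is empty, so (i) is meaningless and (ii) fails.

Even if $K^*=K$, identity \eqref{eq:bal} gives
$$|b(a)|\,p(a)\le NF\,\pi_1(\psi>a)\longrightarrow NF\,\pi_1(\{K\})=0\qquad\text{as }a\uparrow K.$$
So the infimum of $p$ over $S$, which serves as $r^*$ in \cite{HKL}, is zero. For any fixed $r>0$, Proposition \ref{prop:var} shows that $P^f_x(A_{t,r})\to0$ when $a$ is close enough to $K$. We make no claim about the risk conditional on such a rare event.

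\subsection{Levels that are not regular}
Let $1<\beta<2$. Assumption \ref{ass} allows $\psi$ to take the constant value $a=K-\frac5{4N}\in S$ on the interval $J=[K-\frac7{4N},K-\frac3{2N}]$. We have $\pi_1(J)>0$ by \eqref{eq:Z}, and $\cB1>0$ $\pi$-almost surely. Hence \eqref{eq:bal} shows that $p$ jumps at $a$:
$$b(a)\,\big(p(a)-p(a-)\big)=\pi(\cB1;\psi(x^1)=a)>0.$$
Take $Q$ even and non-negative, $f'(a)>0$ and $h=t^{-1/(2\beta+1)}$. Then
$$h^{-1}\pi_1\big(q\,(f-f(a))\big)\to f'(a)\,\big(p(a)-p(a-)\big)\int_0^\infty yQ(y)\,dy\ne0.$$
Proposition \ref{prop:var} does not use regularity. It shows that $D\to(p(a)+p(a-))/2>0$, and that $M_t/t$ and the fluctuations of $W$ are $O(h^\beta)=o(h)$ in $L^2$. By \eqref{eq:dec}, $(\hat f_{t,h}(a)-f(a))/h$ tends in probability to a non-zero constant, while $P^f_x(A_{t,r})\to1$ for small $r$. The conditional risk is thus at least of order $h^2$, and (i) fails at $a$.

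\end{document}
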